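\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Fl}{F\ell}
\DeclareMathOperator{\TFl}{TF\ell}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\chow}[2]{#1/\!\!/#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Short proofs for initial degenerations of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

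\begin{document}

\begin{abstract}
Corey and Olarte showed that every initial degeneration of a flag variety is a closed subscheme of an inverse limit of flag matroid strata. We give a proof that uses only the torus invariance of the flag variety and the connectedness of $\R^n$. We then recover their two applications without computer calculations: the initial degenerations of $\Fl^{\circ}(4)$ are smooth and irreducible, and the normalized Chow quotient of $\Fl(4)$ is a log crepant resolution of its log canonical model. The first application extends to $\Fl^{\circ}(5)$.
\end{abstract}

\maketitle

\section{Introduction}

The initial degenerations of a subvariety of a torus govern the singularities of its tropical compactifications \cite{Tevelev, HelmKatz}. They are hard to analyze from their ideals, and for Grassmannians and flag varieties it has proved effective to compare them with spaces assembled from matroid strata. The purpose of this paper is to make that comparison, and its applications, short enough to check by hand.

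Let $\Fl(\vec r,n)$ be the variety of flags $F_1\subset\cdots\subset F_s\subset\C^n$ of dimensions $\vec r=(r_1<\cdots<r_s)$, and let $\Fl^{\circ}(\vec r,n)$ be the open set where no Pl\"ucker coordinate vanishes. A point $w$ of the tropicalization $\TFl^{\circ}(\vec r,n)$ determines an initial degeneration $\init_w\Fl^{\circ}(\vec r,n)$. It also determines a mixed subdivision $\cQ(w)$ of a Minkowski sum of hypersimplices. Each cell $P$ of $\cQ(w)$ has a stratum $\Fl(P)$, which maps to the strata of the faces of $P$. The main theorem of Corey and Olarte \cite[Theorem~1.1]{CO} is the following.

\begin{theorem}\label{thm:main}
For every $w\in\TFl^{\circ}(\vec r,n)$, the coordinate projections induce a closed immersion
\begin{equation}\label{eq:main}
\init_w\Fl^{\circ}(\vec r,n)\hookrightarrow\varprojlim_{P\in\cQ(w)}\Fl(P).
\end{equation}
\end{theorem}

We prove it scheme-theoretically and for every flag matroid stratum, which is the generality of \cite[Theorem~3.5]{CO}. For Grassmannians, these limits go back to Lafforgue \cite{Lafforgue} and the theorem is due to Corey \cite{CoreyGr}. The proof in \cite{CO} compares explicit quadric generators of the ideals of the strata with their initial forms. It relies on \cite{BEZ} to know that the cells are flag matroids, and it concludes from a description of the coordinate ring of the limit. We need none of these three ingredients.

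The closest earlier work is that of Balla, Corey, Makhlin, and Schleis \cite{BCMS}, who treat any subscheme of a single projective space. They avoid generators by shifting the weight along the torus action \cite[Proposition~3.2]{BCMS}. This idea is theirs, and our Proposition~\ref{prop:restrict} is a multigraded form of it. For the ideal of a flag variety, their results concern the Cayley configuration and cones over the strata, so a further descent is needed to reach Theorem~\ref{thm:main}. We work with the mixed subdivision itself, in two steps. One shift of the weight produces both the maps to the strata and the maps between them. The induced map to the limit is then a closed immersion because $\R^n$ is connected. Relative to \cite{BCMS}, this is a shorter route rather than a new mechanism.

The savings are larger in the applications, which concern the complete flag variety $\Fl(n)=\Fl((1,\ldots,n-1),n)$.

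\begin{theorem}\label{thm:smooth}
If $n\le5$, then the initial degenerations of $\Fl^{\circ}(n)$ are smooth and irreducible, and \eqref{eq:main} is an isomorphism for each of them.
\end{theorem}

For $n=4$ this is \cite[Theorems~1.2 and~6.4]{CO}, proved there from computer-generated tables of $15$ strata and $14$ subdivisions. We instead forget the line and the hyperplane of the flag, which leaves the single equation of $\Gr(2,4)$. For $n=5$ the same reduction leads to Corey's results on $\Gr(3,6)$; we have not found this case in the literature. The reduction is a scheme-theoretic counterpart of the one used by Brandt, Eur, and Zhang \cite[\S5]{BEZ} to realize valuated flag matroids on at most five elements.

Finally, let $H\subset\PGL(4)$ be the diagonal torus and $\chow{\Fl(4)}{H}$ the normalized Chow quotient.

\begin{theorem}\label{thm:chow}
The variety $\chow{\Fl(4)}{H}$ is a smooth, sch\"on, simple normal crossings compactification of $\Fl^{\circ}(4)/H$. It is a log crepant resolution of the log canonical compactification, which is also sch\"on.
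\end{theorem}

This is \cite[Theorems~1.3 and~7.2]{CO}. Barban, Occhetta, and Sol\'a Conde \cite{BOS} give another proof of smoothness, and both papers use a computer. The fans involved were computed in \cite{BLMM, JLLO}. We derive them by hand from the picture of a tropical line with two marked points, which appears in \cite{BEZ, BEW}.

The paper is arranged as follows. Definitions are collected in \S\ref{sec:defs}, and \S\ref{sec:limits} contains the entire proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:smooth} and~\ref{thm:chow} are proved in \S\ref{sec:complete} and \S\ref{sec:chow}, respectively.

\section{Flag matroid strata and mixed subdivisions}\label{sec:defs}

The objects in this section are those of \cite[\S\S2--3]{CO}, in lighter notation.

\subsection{Strata}
A \emph{support} is a tuple $Q=(Q_1,\ldots,Q_s)$ of nonempty sets $Q_j\subset\binom{[n]}{r_j}$. We put $\cB(Q)=\bigcup_jQ_j$. A flag matroid, given by its bases, is a support. The torus $T(Q)=\prod_j(\GG_m^{Q_j}/\GG_m)$ has homogeneous coordinates $p_\lambda$ for $\lambda\in\cB(Q)$. Its coordinate ring is generated by the ratios $p_\lambda/p_\mu$ with $\lambda$ and $\mu$ in the same $Q_j$.

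For a polynomial $f$ in the Pl\"ucker variables, let $f|_Q$ be the result of setting $p_\lambda=0$ for all $\lambda\notin\cB(Q)$. Let $I$ be the multihomogeneous ideal of $\Fl(\vec r,n)$. The \emph{stratum} $\Fl(Q)$ is the subscheme of $T(Q)$ defined by the ideal
\[
I_Q=\{f|_Q \,:\, f\in I\}\subset\C[p_\lambda \,:\, \lambda\in\cB(Q)].
\]
Its points are the flags whose nonzero Pl\"ucker coordinates are indexed by $\cB(Q)$. Thus it is nonempty exactly when $Q$ is a $\C$-realizable flag matroid. The \emph{uniform} support $Q_j=\binom{[n]}{r_j}$ gives $\Fl^{\circ}(\vec r,n)$.

Let $\epsilon_i$ denote standard basis vectors and $\epsilon_\lambda=\sum_{i\in\lambda}\epsilon_i$. For $|\lambda|=r_j$, give $p_\lambda$ the degree $(\epsilon_\lambda,\epsilon_j)\in\Z^n\times\Z^s$. From now on, \emph{homogeneous} refers to this grading. The flag variety is stable under the diagonal torus of $\GL(n)$, so $I$ is homogeneous, and hence so is every $I_Q$.

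\subsection{Initial degenerations}
Let $w\in\R^{\cB(Q)}$. The initial form $\init_wf$ is the sum of the terms of $f$ of least $w$-weight, and $\init_wI_Q$ is generated by the initial forms of the elements of $I_Q$. This ideal defines the \emph{initial degeneration} $\init_w\Fl(Q)\subset T(Q)$. The tropicalization $\TFl(Q)$ is the set of $w$ for which $\init_w\Fl(Q)$ is nonempty.

\subsection{Cells}
For $v\in\R^n$ write $v_\lambda=\sum_{i\in\lambda}v_i$. Let $Q_v^w$ be the support whose $j$-th entry consists of those $\lambda\in Q_j$ that minimize $w_\lambda+v_\lambda$. The supports $Q^w_v$ are the \emph{cells} of $w$, and the supports $Q^0_v$ are the \emph{faces} of $Q$. The cells, ordered by the face relation, form the finite poset $\cQ(w)$. It is the poset of the coherent mixed subdivision induced by $w$.

\section{Inverse limits of flag matroid strata}\label{sec:limits}

One observation provides all the morphisms in Theorem~\ref{thm:main}.

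\begin{proposition}\label{prop:restrict}
Let $Q$ be a support, $w\in\R^{\cB(Q)}$, and $P=Q^w_v$. If $f\in\C[p_\lambda:\lambda\in\cB(Q)]$ is homogeneous, then $f|_P$ is either $0$ or $\init_wf$. Hence $I_P\subset\init_wI_Q$, and the coordinate projection $T(Q)\to T(P)$ maps $\init_w\Fl(Q)$ to $\Fl(P)$.
\end{proposition}

\begin{proof}
For $\lambda\in Q_j$ put $u_\lambda=w_\lambda+v_\lambda-c_j$, where $c_j$ is the minimum of $w_\mu+v_\mu$ over $\mu\in Q_j$. Then $u_\lambda\ge0$, with equality exactly when $\lambda\in\cB(P)$. So $f|_P$ is the sum of the terms of $f$ of $u$-weight $0$, and it equals $\init_uf$ unless it is zero. Since $f$ is homogeneous, the $u$-weights and $w$-weights of its terms differ by a constant, so $\init_uf=\init_wf$. Finally, $I_P$ is spanned by the $f|_P$ with $f\in I_Q$ homogeneous.
\end{proof}

The case $w=0$ gives a morphism from each stratum to the stratum of each of its faces. These morphisms are coordinate projections, so they form a diagram of affine schemes over $\cQ(w)$. Set
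\[
\Fl(w)=\varprojlim_{P\in\cQ(w)}\Fl(P).
\]
Theorem~\ref{thm:main} is the uniform case of the next statement.

\begin{theorem}\label{thm:general}
For any support $Q$ and any $w\in\R^{\cB(Q)}$, the coordinate projections induce a closed immersion $\init_w\Fl(Q)\hookrightarrow\Fl(w)$.
\end{theorem}

\begin{proof}
The projections of Proposition~\ref{prop:restrict} commute with the face morphisms, so they induce a morphism of affine schemes $\init_w\Fl(Q)\to\Fl(w)$. Let $A$ be the image of the corresponding ring map. We must show that $A$ contains $p_\lambda/p_\mu$ for all $j$ and all $\lambda,\mu\in Q_j$.

Fix $j$, and call $\lambda,\mu\in Q_j$ equivalent if $p_\lambda/p_\mu$ is a unit of $A$. The closed sets
\[
C_\lambda=\{v\in\R^n \,:\, \lambda\in\cB(Q^w_v)\},\qquad\lambda\in Q_j,
\]
cover $\R^n$. Each is nonempty, as it contains $-t\epsilon_\lambda$ for $t\gg0$. If $v\in C_\lambda\cap C_\mu$, then $p_\lambda/p_\mu$ is a unit on $\Fl(Q^w_v)$, so $\lambda$ and $\mu$ are equivalent. Taking the union of the $C_\lambda$ over each equivalence class therefore partitions $\R^n$ into finitely many nonempty closed sets. Since $\R^n$ is connected, there is only one class.
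\end{proof}

\begin{remark}\label{rmk:realizable}
If $w\in\TFl(Q)$, then each $\Fl(P)$ receives a morphism from a nonempty scheme. So the cells are automatically $\C$-realizable flag matroids, and our diagram is the diagram of flag matroid strata in \cite{CO}.
\end{remark}

\section{The complete flag variety}\label{sec:complete}

From here on $Q$ is uniform. We first find equations for $\Fl(w)$, and then use them to remove the two ends of a flag.

\subsection{Equations for the limit}
For a single projective space, the analog of the next proposition is proved in \cite{BCMS}.

\begin{proposition}\label{prop:equations}
The limit $\Fl(w)$ is the closed subscheme of $T(Q)$ defined by the ideals $I_P$ for $P\in\cQ(w)$, and \eqref{eq:main} is an inclusion of subschemes of $T(Q)$.
\end{proposition}

\begin{proof}
It suffices to show that $T(Q)\to\varprojlim T(P)$ is an isomorphism. The proof of Theorem~\ref{thm:general} shows that it is a closed immersion. It remains to lift a compatible family of points $x_P\in T(P)(R)$, where $R$ is any $\C$-algebra.

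For $v\in\R^n$ and $P=Q^w_v$, let $E_v\subset(R^\times)^{\cB(P)}$ be the set of vectors representing $x_P$. It is a torsor under $(R^\times)^s$. If $v'$ is near $v$, then $Q^w_{v'}$ is a face of $Q^w_v$, and deleting coordinates is a bijection $E_v\to E_{v'}$. These bijections are compatible with composition, so the $E_v$ are the fibers of a covering space of $\R^n$. This covering has a continuous section $v\mapsto y(v)$. The coordinate $y(v)_\lambda$ is locally constant on the nonempty convex set $C_\lambda$, so it takes a single value $y_\lambda$. The vector $(y_\lambda)$ is the required lift.
\end{proof}

\subsection{Forgetting a line or a hyperplane}
For $w\in\TFl^{\circ}(\vec r,n)$, the scheme $\init_w\Fl^{\circ}(\vec r,n)$ has the same dimension as $\Fl(\vec r,n)$ \cite[Lemma~2.4.12]{MS}. Call $w$ \emph{good} if $\Fl(w)$ is smooth and irreducible of this dimension. A variety has no proper closed subscheme of full dimension, so \eqref{eq:main} is an isomorphism when $w$ is good.

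\begin{proposition}\label{prop:forget}
Suppose $s\ge2$ and $r_1=1$. Let $\vec r\,'=(r_2,\ldots,r_s)$, let $w\in\TFl^{\circ}(\vec r,n)$, and let $w'$ be $w$ with its first block deleted. Then $w'\in\TFl^{\circ}(\vec r\,',n)$, and if $w'$ is good, so is $w$. The same holds if $r_s=n-1$ and the last block is deleted.
\end{proposition}

\begin{proof}
The ideal of $\Fl(\vec r\,',n)$ lies in $I$, so $w'\in\TFl^{\circ}(\vec r\,',n)$. Every cell of $w'$ is a cell of $w$ with its first entry deleted. By Proposition~\ref{prop:equations}, projection therefore maps $\Fl(w)$ to $\Fl(w')$.

Take $v=-(w_1,\ldots,w_n)$ and $P=Q^w_v$, so that $P_1$ contains every singleton. Choose $\beta\in P_2$ and $b\in\beta$. For $k\notin\beta$, the incidence $F_1\subset F_2$ gives a relation $\sum_{i\in\beta\cup k}\pm p_i\,p_{(\beta\cup k)\setminus i}$ in $I$. Its restriction to $P$ retains the term $p_kp_\beta$. Hence, on $\Fl(w)$,
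\begin{equation}\label{eq:solve}
\frac{p_k}{p_b}=\sum_{i}\pm\frac{p_i}{p_b}\cdot\frac{p_{(\beta\cup k)\setminus i}}{p_\beta},
\end{equation}
where $i$ runs over the elements of $\beta$ with $(\beta\cup k)\setminus i\in P_2$. Consider the morphism
\[
\psi\colon\Fl(w)\to\Fl(w')\times\GG_m^{r_2-1}
\]
given by the projection and the functions $p_i/p_b$ for $i\in\beta\setminus b$. By \eqref{eq:solve}, every $p_k/p_b$ lies in the image of $\psi^{\#}$. This image and the inverses of the $p_k/p_b$ generate the coordinate ring of $\Fl(w)$. So $\psi$ is a locally closed immersion.

If $w'$ is good, the target of $\psi$ is smooth and irreducible of dimension
\[
\dim\Fl(\vec r\,',n)+r_2-1=\dim\Fl(\vec r,n).
\]
The source contains $\init_w\Fl^{\circ}(\vec r,n)$, which has this dimension. Thus $\psi$ is an open immersion and $w$ is good.

The last assertion follows from the duality $F\mapsto F^\perp$, which replaces $p_\lambda$ by $\pm p_{[n]\setminus\lambda}$ and $v$ by $-v$.
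\end{proof}

\subsection{Flags in dimension at most five}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We show that every $w\in\TFl^{\circ}(n)$ is good. For $n\le3$, Proposition~\ref{prop:forget} reduces this to a projective space, where $I=0$ and there is nothing to prove.

For $n=4$, it reduces this to $\Gr(2,4)$, whose ideal is generated by
\[
g=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}.
\]
The cells subdivide the octahedron with vertices $\epsilon_{ij}$. A cell $P$ whose convex hull contains the center must contain two opposite vertices, so $g|_P\neq0$. By Propositions~\ref{prop:restrict} and~\ref{prop:equations}, $\Fl(w)$ is the hypersurface $\init_wg=0$, and $\init_wg$ has at least two terms. The functions $x=p_{12}p_{34}/(p_{14}p_{23})$ and $y=p_{13}p_{24}/(p_{14}p_{23})$ are two of five coordinates on the torus. In them the equation is $x-y+1=0$, $x=y$, $x=-1$, or $y=1$. So $\Fl(w)$ is smooth and irreducible of dimension $4$.

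For $n=5$, it reduces this to $\Fl((2,3),5)$. For nonzero $\alpha\in\wedge^2\C^5$ and $\gamma\in\wedge^3\C^5$, the trivector $\alpha\wedge\epsilon_6+\gamma$ is decomposable exactly when $(\alpha,\gamma)$ represents a flag. Renaming $p_{ij}$ as $p_{ij6}$ therefore identifies $I$ with the ideal of $\Gr(3,6)$. Let $v\in\R^5$ select the cell $P$ for the flag variety. For one value of $v_6$, the vector $(v,v_6)$ selects the cell $\cB(P)$ for $\Gr(3,6)$, and for all other values it selects a face of that cell. By Propositions~\ref{prop:restrict} and~\ref{prop:equations}, the two limits have the same equations, so the limit for $\Gr(3,6)$ is $\Fl(w)\times\GG_m$. Corey \cite{CoreyGr} proves that for $\Gr(3,6)$ all initial degenerations are smooth, irreducible, and isomorphic to their limits. Hence $\Fl(w)$ is smooth and irreducible of dimension $8=\dim\Fl((2,3),5)$.
\end{proof}

\section{The Chow quotient $\chow{\Fl(4)}{H}$}\label{sec:chow}

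Let $U=\Fl^{\circ}(4)/H\subset T(Q)/H$. Weights for $U$ are weights for $\Fl^{\circ}(4)$ modulo the space $L$ of weights of the form $\lambda\mapsto v_\lambda+c_{|\lambda|}$. Since $\init_w\Fl^{\circ}(4)\cong H\times\init_wU$, the initial degenerations of $U$ are smooth and irreducible by Theorem~\ref{thm:smooth}. It remains to understand two fans on $\Trop U$.

\subsection{Sch\"on compactifications}
Let $\cF$ be the fiber fan, in which two weights share a relatively open cone when they have the same cells. For a pointed rational fan $\Sigma$, let $U_\Sigma$ be the closure of $U$ in the toric variety $X(\Sigma)$. We use the same general results as \cite[\S7]{CO}.

\begin{enumerate}
\item[(a)] The normalized Chow quotient by $H$ of the ambient product of projective spaces is $X(\cF)$ \cite{KSZ}. Hence $\chow{\Fl(4)}{H}$ is the normalization of $U_\cF$.
\item[(b)] If the initial degenerations of $U$ are smooth and $\Sigma$ has support $\Trop U$, then $U_\Sigma$ is a \emph{sch\"on compactification}: it is proper, and $(T(Q)/H)\times U_\Sigma\to X(\Sigma)$ is smooth and surjective \cite[Proposition~3.9]{HelmKatz}, \cite[Theorem~1.5]{LuxtonQu}. If $\Sigma$ is unimodular, then $U_\Sigma$ is smooth with simple normal crossings boundary. Refinements of $\Sigma$ induce log crepant morphisms \cite[Theorem~1.4]{Tevelev}.
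\item[(c)] Suppose in addition that the initial degenerations are irreducible, and that no cone $\tau\in\Sigma$ has a star whose support, modulo the span of $\tau$, is invariant under translation by a nonzero rational subspace. Then $U_\Sigma$ is the log canonical compactification \cite{HKT}; see \cite[Proposition~7.1]{CoreySpinor} for this form.
\end{enumerate}

\subsection{Two fans}
Write $\hat\imath=[4]\setminus i$. The ideal $I$ contains the nine \emph{trinomials}
\[
g,\qquad p_ip_{jk}-p_jp_{ik}+p_kp_{ij}\quad(i<j<k),\qquad\sum_{i\ne k}\pm p_{ik}p_{\hat\imath}\quad(k\in[4]),
\]
and a tenth quadric $h=\sum_i\pm p_ip_{\hat\imath}$. Divide $\Trop U$ according to the initial forms of the nine trinomials, and let $\Sigma'$ be the collection of closures of the pieces. Define $\Sigma$ in the same way using all ten quadrics.

\begin{lemma}\label{lem:fans}
Both $\Sigma'$ and $\Sigma$ are pointed rational fans with support $\Trop U$, and $\Sigma$ is a unimodular refinement of $\Sigma'$.
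\end{lemma}

\begin{proof}
Let $w$ be a rational weight for which no trinomial has a monomial initial form. We lift $w$ to a flag over the Puiseux series, using the fundamental theorem of tropical geometry \cite[Theorem~3.2.3]{MS}. The condition on $g$ gives a plane $F_2$ whose Pl\"ucker coordinates have valuations $w_{ij}$. The other trinomials then become the circuits of $F_2$ and $F_2^\perp$. The circuits of a linear space form a tropical basis \cite[\S4.3]{MS}, so we find lines $F_1\subset F_2$ and $F_3^\perp\subset F_2^\perp$ with the prescribed valuations. Hence $\Trop U$ is cut out by the trinomials, and $\Sigma'$ and $\Sigma$ are subfans of the common refinements of the normal fans of the relevant Newton polytopes.

By symmetry, assume that $p_{13}p_{24}$ and $p_{14}p_{23}$ occur in $\init_wg$. Adding an element of $L$, which is integral if $w$ is, we arrange that $w_{13}=w_{14}=w_{23}=w_{34}=0$. Then $w_{24}=0$ and $t:=w_{12}\ge0$. The other eight trinomials say that, up to adding a constant to each block,
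\[
(w_1,w_2,w_3,w_4)=(a,a,0,0)+\ell\epsilon_i,\qquad
(w_{\hat1},w_{\hat2},w_{\hat3},w_{\hat4})=(0,0,b,b)+m\epsilon_j.
\]
Here $0\le a,b\le t$ and $\ell,m\ge0$, subject to two rules:
\begin{itemize}
\item[-] if $\ell>0$, then $a=t$ for $i\le2$ and $a=0$ for $i\ge3$;
\item[-] if $m>0$, then $b=0$ for $j\le2$ and $b=t$ for $j\ge3$.
\end{itemize}
So each of the two blocks is a point on a tree with four legs and one bounded edge of length $t$. The initial forms of the trinomials record the edge or vertex containing each point. The maximal cones of $\Sigma'$ in this region thus correspond to the $25$ pairs of edges. If at least one edge is a leg, the cone is an orthant with lattice coordinates $(t,\ell,m)$, $(a,t-a,m)$, or $(b,t-b,\ell)$. The last cone is $0\le a,b\le t$, the cone over a square.

The terms of $h$ have weights $(a,a,b,b)+\ell\epsilon_i+m\epsilon_j$. If $a<b$, the two rules leave the first two weights equal to $a$, so $\init_wh$ consists of the first two terms. If $a>b$, it likewise consists of the last two. If $a=b$, it consists of the terms not raised by $\ell$ or $m$. The sign of $a-b$ is constant on the interior of each orthant. So $\Sigma$ keeps the orthants, and it cuts the last cone along $a=b$ into two orthants with lattice coordinates $(a,b-a,t-b)$ and $(b,a-b,t-a)$.
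\end{proof}

In particular, $\Sigma'$ and $\Sigma$ have $75$ and $78$ maximal cones, in agreement with \cite{JLLO}.

\begin{lemma}\label{lem:subfan}
The fan $\Sigma$ is a subfan of $\cF$.
\end{lemma}

\begin{proof}
Each of the ten quadrics has a nonzero restriction to some cell. We saw this for $g$ in \S\ref{sec:complete}. For $h$, take $v=-(w_1,\ldots,w_4)$. For $p_ip_{jk}-p_jp_{ik}+p_kp_{ij}$, take the same $v$ but make its coordinate outside $\{i,j,k\}$ very large. The remaining trinomials are dual to these. By Proposition~\ref{prop:restrict}, the cells therefore determine the ten initial forms.

It remains to show that the cells are constant on the relative interior of each $\tau\in\Sigma$. Let $w$ lie in this interior, let $u$ lie in the span of $\tau$, and let $P$ be a cell of $w$. We claim that $u$ agrees on $\cB(P)$ with an element of $L$. Given the claim, every cell of $w$ is a cell of $w+\delta u$ for small $\delta$, so the two subdivisions coincide. The cells are then locally constant, and hence constant, on the relative interior of $\tau$.

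To prove the claim, note that for each of the ten quadrics $f$, all terms of $f|_P$ have the same $u$-weight, by Proposition~\ref{prop:restrict}. The affine dependencies among vertices of an octahedron are generated by the coincidences of midpoints of opposite pairs. So, using $g|_P$, we may subtract an element of $L$ and assume that $u=0$ on $P_2$.

If $i\ne j$ lie in the same connected component $K$ of the rank two matroid $P_2$, then $ik,jk\in P_2$ for some $k$. The trinomials give $u_i=u_j$ when $i,j\in P_1$, and $u_{\hat\imath}=u_{\hat\jmath}$ when $\hat\imath,\hat\jmath\in P_3$. Let $x_K$ be the common value of the $u_i$ with $i\in K$ and $i\in P_1$, if there are any. Define $y_K$ likewise from the $u_{\hat\imath}$.

A vector $v$ that is constant on components gives a constant weight on $P_2$. So it suffices to find numbers $v_K$ for which $x_K-v_K$ and $y_K+v_K$ are each independent of $K$, where defined. This is possible if $x_K+y_K$ has the same value for all $K$ where both are defined. Such a $K$ is neither a loop nor a coloop, because $P$ is realized by a flag (Remark~\ref{rmk:realizable}). If there are two such components, each has two elements, and $F_2$ is a direct sum of two lines with these supports. Then $F_1$ has a nonzero projection to both lines, so $P_1$ is uniform, and dually $P_3$ is uniform. Thus $h|_P=h$, and the equality of the $u$-weights of its terms is the required condition.
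\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
By Lemma~\ref{lem:fans} and (b), $U_{\Sigma'}$ and $U_\Sigma$ are sch\"on compactifications, $U_\Sigma$ is smooth with simple normal crossings boundary, and $U_\Sigma\to U_{\Sigma'}$ is log crepant. By Lemma~\ref{lem:subfan}, the proper variety $U_\Sigma$ is open and dense in $U_\cF$, so the two are equal. By (a), $U_\Sigma=\chow{\Fl(4)}{H}$.

Finally, we apply (c) to $\Sigma'$. Let $w$ be in the relative interior of $\tau\in\Sigma'$, and suppose the star of $\tau$ is invariant under translation by $\R u$. Then $w\pm\delta u\in\Trop U$ for small $\delta$. So for each trinomial $f$, both the least and the greatest $u$-weight among the terms of $\init_wf$ occur at least twice. There are at most three terms, so they all have the same $u$-weight. Hence $u$ lies in the span of $\tau$, and $U_{\Sigma'}$ is the log canonical compactification.
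\end{proof}

\end{document}
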